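# Short proofs of the Lei–Müller theorems on ordinary isogeny graphs with level structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Müller proved that ordinary $\ell$-isogeny graphs in characteristic $p$, with level $Np^m$, eventually form an abelian $p$-tower. We deduce this from a single statement: the lower graph is the quotient of the upper graph by a freely acting cyclic group that preserves each nontrivial component. We also give a short solution of their inverse problem for craters, using only the curve $y^2=x^3+x$ and Dirichlet's theorem for Gaussian integers.

## 1. Statements and earlier work

Let $k$ be a finite field of characteristic $p$, let $\ell\ne p$ be a prime, and let $N\ge1$ be prime to $p\ell$. Points, isogenies and isomorphisms are taken over $\bar k$. Graphs may have loops and multiple edges, and connectedness ignores directions.

Following [LM1], the directed graph $G_N^m$ is defined as follows.

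- Its vertices are the isomorphism classes of pairs $(E,P)$, where $E$ is an ordinary elliptic curve with $j(E)\in k$ and $P$ is a point of order $Np^m$.
- There is one edge leaving $(E,P)$ for each subgroup $C\subset E$ of order $\ell$ with $j(E/C)\in k$. It ends at $(E/C,P+C)$.

A curve is *non-isolated* if it has an $\ell$-isogeny to or from a curve over $k$. By duality, it then has both. An *abelian $p$-tower* [V] is a sequence of coverings of connected undirected graphs $X_0\leftarrow X_1\leftarrow\cdots$ such that each $X_r\to X_0$ is Galois with group $\mathbb Z/p^r\mathbb Z$.

Put $p^*=p$ if $p$ is odd, and $p^*=4$ if $p=2$. Let $c$ be the order of $\ell$ modulo $Np^*$, and set
$$m_0=v_p(\ell^c-1).$$

**Theorem 1.** *Let $m\ge m_0$, and let $X$ be a component of $G_N^m$ containing a vertex whose curve is non-isolated. For $r\ge0$, let $X_r$ be the preimage of $X$ under*
$$\pi:G_N^{m+r}\to G_N^m,\qquad (E,P)\mapsto(E,p^rP).$$
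*Then $X_r$ is a single component, and $X_r\to X$ is a Galois covering with group $\mathbb Z/p^r\mathbb Z$. After directions are forgotten, $(X_r)_{r\ge0}$ is an abelian $p$-tower.*

This is the main theorem of Lei and Müller [LM1, Theorem A, made precise in Proposition 3.6 and Corollary 3.7]. It includes $j=0$ and $j=1728$, and also $p=2$, which [LM1] excludes. The threshold $m_0$ is independent of $k$ and of the component.

Their second theorem concerns the *crater*, the subgraph induced on the vertices $(E,P)$ for which the conductor of $\operatorname{End}(E)$ is prime to $\ell$. For a finite group $A$ generated by $a,b$, let $\operatorname{Cay}(A;a,b)$ be the graph with vertex set $A$ and edges $g\to ag$ and $g\to bg$.

**Theorem 2.** *Let $A$ be a finite abelian group generated by $a,b$. Let $p\equiv1\pmod4$ be any prime, and take $k=\mathbb F_p$. Let $N=q_1q_2$, where $q_1,q_2$ are any two distinct primes, other than $p$, that are congruent to $1$ modulo $4|A|$. Then, for infinitely many primes $\ell$, the crater of $G_N^1$ has a component isomorphic to $\operatorname{Cay}(A;a,b)$.*

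This gives [LM1, Theorem B] on "abstract tectonic craters", with $p$ now independent of the graph. The printed definition of those graphs omits a commutativity condition, without which Theorem B is false. Section 5 explains this and shows that Theorem 2 covers every case in which Theorem B holds.

### Earlier proofs

I know of two proofs of the tower theorem.

The original proof [LM1] has four stages. It identifies the effect of a dual isogeny using a Deuring lift (Remark 2.4). It proves the covering property by lifting paths and comparing edges (Lemma 2.7). It shows that the number of components stabilizes (Proposition 3.3). It then determines the deck transformations by propagating them along isogenies (Proposition 3.6).

The later proof [LM3, §§3–4] is written for more general level structures. It again proves the covering property and bounds the number of components. It then constructs a voltage assignment from bases of Tate modules and applies several results on derived graphs.

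The proof of Theorem B in [LM1, §5] uses a CM curve over a ray class field, the Galois groups of its torsion fields, Chebotarev's theorem and the reciprocity law of complex multiplication. It identifies the resulting graph through the classification of crater vertices in [LM1, §4.2].

### What is new

For Theorem 1, the simplification is structural. We regard edges as isomorphism classes of triples and apply one identity, (2) below, to vertices and edges together. This exhibits $\pi$ as the quotient by a free cyclic action, which gives the covering property and the Galois group at once. No lift to characteristic zero, count of components or voltage assignment is needed.

The arithmetic ingredients are due to Lei and Müller: the action of scalars, the use of dual isogenies, and the fact that powers of $\ell^c$ fill a fibre of vertices. The value of $m_0$ is implicit in their argument. Codogni and Lido [CL, §2.1] use quotients by changes of level structure for supersingular graphs.

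For Theorem 2, the construction is different. We embed $A$ in $(\mathbb Z/Np\mathbb Z)^\times$ and solve two linear congruences, working with one curve over $\mathbb F_p$. The use of auxiliary split primes in the level comes from [LM1]. The description of craters by groups of residue classes appears in [LM1, §4.3] and [PV, §4].

## 2. Standard facts

We use the following textbook facts about an ordinary curve $E$ [S, Chapters III and V].

- Multiplication by $p^r$ is surjective on points, and $E[p^r]$ has exactly $p^r$ points.
- The dual of an $\ell$-isogeny $\phi$ satisfies $\hat\phi\phi=[\ell]$.
- $\operatorname{End}(E)$ is an imaginary quadratic order.
- $|\operatorname{Aut}(E)|$ is $2$, $4$ or $6$, and it is $2$ if $p\le3$. In particular, it is not divisible by $p^*$.

We also use the elementary formula
$$v_p(u^j-1)=v_p(u-1)+v_p(j)\qquad(u>1,\ u\equiv1 \bmod p^*,\ j\ge1).\tag{1}$$

The next two facts are also standard. We include their proofs.

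**Rigidity.** *An automorphism of $E$ that fixes a point $Q$ of order divisible by $p^*$ is the identity.*

Suppose such an automorphism $\alpha$ has order $n>1$. Since $\operatorname{End}(E)$ is a domain, $1+\alpha+\dots+\alpha^{n-1}=0$. Evaluating at $Q$ gives $nQ=0$. Then $p^*$ divides $n$, and hence $|\operatorname{Aut}(E)|$, which is impossible.

It follows that, when $p^*\mid p^m$, the edges of $G_N^m$ are exactly the isomorphism classes of triples $(E,P,C)$, with $C$ as in §1.

**Free quotients.** *If a finite group $\Gamma$ acts on a connected directed graph $Y$, freely on vertices, then $Y\to Y/\Gamma$ is a Galois covering with group $\Gamma$. The same holds after directions are forgotten.*

By freeness, an orbit of edges with source $\Gamma v$ contains exactly one edge with source $v$, and likewise for targets. So the map is a covering. The group $\Gamma$ acts by deck transformations, simply transitively on each fibre. There are no others, because a deck transformation of a connected covering is determined by the image of one vertex.

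## 3. Proof of Theorem 1

Put $u=\ell^{\,cp^{m-m_0}}$. By (1), $u\equiv1\pmod{Np^m}$, and $u$ has order exactly $p^r$ modulo $Np^{m+r}$.

Let $(E,P)$ be any vertex of $G_N^{m+r}$. The $p^r$ points $u^jP$, for $0\le j<p^r$, are distinct, and they all have the same image under multiplication by $p^r$. Since $E[p^r]$ has only $p^r$ points,
$$\{u^jP:0\le j<p^r\}=P+E[p^r].\tag{2}$$

Let $\sigma$ multiply the marked point of each vertex $(E,P)$ and each edge $(E,P,C)$ by $u$, just as $\pi$ multiplies it by $p^r$. Both are morphisms of graphs, because isogenies commute with multiplication by integers. Since $\sigma^{p^r}=1$, we obtain an action of $\Gamma=\mathbb Z/p^r\mathbb Z$ on $G_N^{m+r}$.

*The quotient is $G_N^m$.* If $Q$ has order $Np^m$, then $p^rP=Q$ has a solution, and every solution has order $Np^{m+r}$ because $m\ge1$. So $\pi$ is surjective on vertices and edges. If two vertices, or two edges, have the same image, an isomorphism between the images lets us represent them with the same $E$, the same $p^rP$ and, for edges, the same $C$. By (2), the fibres of $\pi$ are therefore exactly the $\Gamma$-orbits.

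*The action is free.* An isomorphism $(E,P)\to(E,u^jP)$ fixes $p^rP$, so it is the identity by rigidity. Hence $u^jP=P$, and $p^r\mid j$.

*The preimage of $X$ is connected.* Choose a vertex $(E,P)$ of $X_r$ with $E$ non-isolated, and let $Y$ be its component. An $\ell$-isogeny $\phi:E\to E'$ to a curve over $k$, followed by its dual, gives a walk
$$(E,P)\to(E',\phi P)\to(E,\ell P).$$
Since $u$ is a power of $\ell$, repeating this walk reaches $(E,uP)$. Thus $\sigma Y=Y$. A $\Gamma$-stable component is the full preimage of a component of the quotient, so $Y=X_r$.

Therefore $X_r\to X$ is the quotient of a connected graph by a free action of $\mathbb Z/p^r\mathbb Z$, and so it is Galois with that group. The same statement at level $m+r$ shows that $X_{r+1}\to X_r$ is a covering. $\square$

## 4. Proof of Theorem 2

We need one more classical result.

**Dirichlet's theorem for $\mathbb Z[i]$.** *Every invertible residue class of $\mathbb Z[i]$ modulo a positive integer contains infinitely many elements $\lambda$ for which $\lambda\bar\lambda$ is a rational prime.*

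This is [N, Theorem VII.13.2] for $\mathbb Q(i)$: the prime ideals in each ray class have positive density, while those of degree two have density zero.

**The group.** Put $M=Np$. The group $A$ is a product of two cyclic groups whose orders divide $|A|$. So it embeds in
$$\mathbb F_{q_1}^\times\times\mathbb F_{q_2}^\times\cong\{g\in(\mathbb Z/M\mathbb Z)^\times:g\equiv1\bmod p\}.$$
We regard $A$ as a subgroup of the right-hand side.

**The curve and the point.** Let $E$ be $y^2=x^3+x$ over $\mathbb F_p$. It is ordinary [S, Example V.4.5] and has an automorphism $i$ with $i^2=-1$. Hence $\operatorname{End}(E)=\mathbb Z[i]$.

For each $n\in\{p,q_1,q_2\}$, the polynomial $T^2+1$ splits over $\mathbb F_n$. So $i$ has an eigenvector in the nonzero $\mathbb F_n$-vector space $E[n]$. The sum $P$ of these three eigenvectors has order $M$. It satisfies $iP=\iota P$ for an integer $\iota$ with $\iota^2\equiv-1\pmod M$.

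**The prime.** Since $2\iota$ is invertible modulo $M$, we can solve
$$x+y\iota\equiv a,\qquad x-y\iota\equiv b\pmod M.$$
Then $x^2+y^2\equiv ab$, so $x+yi$ is invertible modulo $M$. Dirichlet's theorem gives infinitely many odd primes $\ell=\lambda\bar\lambda$ with $\lambda\equiv x+yi\pmod M$. For each of them,
$$\lambda P=aP,\qquad\bar\lambda P=bP,\qquad\ell\equiv ab\pmod M.\tag{3}$$
In particular, $\ell\nmid Np$. We claim that the vertices $v_g=(E,gP)$, for $g\in A$, form the required component of the crater.

*These vertices are distinct.* Let $g,h\in A$. Since $g\equiv h\equiv1\pmod p$, an automorphism taking $gP$ to $hP$ fixes the point $NP$, which has order $p$. By rigidity it is the identity, so $g=h$.

*Exactly two crater edges leave $v_g$, and they end at $v_{ag}$ and $v_{bg}$.* The elements $\lambda$ and $\bar\lambda$ are coprime, so they are $\ell$-isogenies with different kernels. By (3), they give two such edges.

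Conversely, let $C$ be the kernel of a crater edge leaving $v_g$. Then $\operatorname{End}(E/C)=\mathbb Z+f\mathbb Z[i]$ with $\ell\nmid f$. Thus $fi$ descends to $E/C$, so $C$ is stable under $fi$, and hence under $i$. Now $\lambda$ and $\bar\lambda$ act on $C\cong\mathbb F_\ell$ as scalars with product zero. So $C=\ker\lambda$ or $C=\ker\bar\lambda$.

*No crater edge enters from another vertex.* The dual of a crater edge $(E',Q)\to v_g$ is a crater edge $v_g\to(E',\ell Q)$. By the previous step, $(E',\ell Q)=v_h$ for some $h\in A$. By (3), $(E',Q)=v_{(ab)^{-1}h}$.

Thus $g\mapsto v_g$ is an isomorphism from $\operatorname{Cay}(A;a,b)$ onto a component of the crater. $\square$

## 5. Comparison with abstract tectonic craters

This section is not used in the proofs above. It checks that Theorem 2 has the full intended strength of [LM1, Theorem B].

An *abstract tectonic crater* with parameters $(\mathfrak r,\mathfrak s,\mathfrak t,\mathfrak c)$ [LM1, Definition 5.1] has $\mathfrak r\mathfrak s\mathfrak t$ vertices. It has blue edges $v\to\beta v$ and green edges $v\to\gamma v$. Here $\beta$ and $\gamma$ are permutations whose cycles have lengths $\mathfrak r\mathfrak s$ and $\mathfrak r\mathfrak t$ respectively, and $\beta^{\mathfrak s}=\gamma^{\mathfrak c\mathfrak t}$. Theorem B asserts that each such graph is a crater component of some $G_N^1$ over $\mathbb F_p$, for infinitely many pairs $(p,\ell)$.

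The definition is modelled on the graphs of [LM1, §4.2], which are connected and satisfy $\beta\gamma=\gamma\beta$. Under these conditions $A=\langle\beta,\gamma\rangle$ is a transitive abelian permutation group, so it acts simply transitively. The graph is then $\operatorname{Cay}(A;\beta,\gamma)$, and Theorem 2 realizes it.

No further graph can occur, by the following consequence of the standard theory.

**Proposition 3.** *A crater component in which every vertex has two outgoing edges is isomorphic to $\operatorname{Cay}(A;a,b)$ for some finite abelian group $A$.*

*Proof.* We use the description of horizontal isogenies in [K, §4.2]. The curves in the component have a common endomorphism ring $\mathcal O$. The kernels of the crater edges leaving $(E,Q)$ are the groups $E[\mathfrak l]$, where $\mathfrak l$ runs over the ideals of $\mathcal O$ of norm $\ell$. The rings are identified by means of isogenies, and their commutativity makes this independent of the isogenies chosen.

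Since there are two outgoing edges, $\ell\mathcal O=\mathfrak l\bar{\mathfrak l}$ with $\mathfrak l\ne\bar{\mathfrak l}$. Let $\beta$ and $\gamma$ be the maps on vertices given by the quotients by $E[\mathfrak l]$ and $E[\bar{\mathfrak l}]$. Both $\beta\gamma$ and $\gamma\beta$ equal the bijection $(E,Q)\mapsto(E,\ell Q)$. So $\beta$ and $\gamma$ are commuting permutations, and the component is $\operatorname{Cay}(\langle\beta,\gamma\rangle;\beta,\gamma)$ as above. $\square$

Commutativity does not follow from the printed axioms. The graph $\operatorname{Cay}(S_3;(123),(12))$ satisfies them with parameters $(1,3,2,1)$. Its four directed walks of length two from a given vertex have four different endpoints, whereas in an abelian Cayley graph two of these endpoints coincide. By Proposition 3, it is not a crater component.

Theorem B must therefore be read with the commutativity condition. Theorem 2 and Proposition 3 together show that the realizable abstract tectonic craters are exactly those isomorphic to abelian Cayley graphs.
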